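\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{amsthm}

\title{The largest chromatic root of a theta graph, and of a graph with given corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho(G)$ be the largest value of $|z-1|$ over the complex roots $z$ of the chromatic polynomial of $G$. We prove the 2001 conjecture of Brown, Hickman, Sokal and Wagner that, for every $k\geq 3$, the graph $K_{2,k}$ maximises $\rho$ among generalised theta graphs with $k$ paths. For large $\ell$ we show that $K_{2,\ell+1}$ is in fact extremal among all connected graphs of corank $\ell$. This replaces Brown's bound $\rho(G)\leq \ell$ by the exact maximum, which is $(1+o(1))\ell/\log \ell$. The proof finds a dominant $2$-cut in an extremal graph and compresses all of its bridges into one complex parameter.
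\end{abstract}

\section{Introduction}

The \emph{chromatic polynomial} $P(G,z)$ of a graph $G$ is the polynomial whose value at a positive integer $z$ is the number of proper $z$-colourings of $G$. Its zeros are the \emph{chromatic roots} of $G$. For several classes of graphs the best zero-free interval to the right of $1$ is known exactly. Jackson~\cite{Jackson} found it for all graphs, Thomassen~\cite{Thomassen} for graphs with a Hamiltonian path, and Perrett~\cite{Perrett} for graphs having a spanning tree with at most three leaves. Exact results in the complex plane are much rarer. Sokal~\cite{SokalDense} showed that chromatic roots are dense in $\mathbb{C}$, so they can only be bounded in terms of some parameter of the graph. Bounds linear in the maximum degree go back to~\cite{SokalBounds}; see~\cite{BencsRegts} for a recent improvement.

Let $\rho(G)$ be the maximum of $|z-1|$ over the chromatic roots $z$ of $G$. The \emph{corank} of a connected graph $G$ is $|E(G)|-|V(G)|+1$. Brown~\cite{Brown} proved that $\rho(G)\leq \ell$ whenever $G$ has corank $\ell\geq 1$. The natural test cases are the \emph{generalised theta graphs} $\Theta_{s_1,\dots,s_k}$, which consist of two vertices joined by $k$ internally disjoint paths of lengths $s_1,\dots,s_k$. These have corank $k-1$, and $\Theta_{2,\dots,2}=K_{2,k}$. Brown, Hickman, Sokal and Wagner proved the following.

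\begin{theorem}\emph{\cite{BHSW}}\label{thm:BHSW}
As $k\to\infty$ we have $\rho(K_{2,k})=(1+o(1))k/\log k$, and $\rho(\Theta_{s_1,\dots,s_k})\leq(1+o(1))k/\log k$ uniformly in $s_1,\dots,s_k$. If $3\leq k\leq 8$, then $\rho(\Theta_{s_1,\dots,s_k})\leq\rho(K_{2,k})$ for all $s_1,\dots,s_k$.
\end{theorem}

They conjectured that the last inequality holds for all $k$. Our first result supplies every remaining case.

\begin{theorem}\label{thm:theta}
For all $k\geq 3$ and all positive integers $s_1,\dots,s_k$, we have $\rho(\Theta_{s_1,\dots,s_k})\leq\rho(K_{2,k})$. If $k\geq 9$, then equality holds only when $s_1=\dots=s_k=2$.
\end{theorem}

For general graphs of corank $\ell$, the results of~\cite{Brown,BHSW} place the largest value of $\rho$ between $(1+o(1))\ell/\log\ell$ and $\ell$. They raise the question of its true size, and of which graphs attain it. We know of no later result that narrows this gap. Our second theorem closes it.

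\begin{theorem}\label{thm:main}
There is a constant $\ell_0$ such that the following holds for all $\ell\geq\ell_0$. If $G$ is a connected graph of corank at most $\ell$, then
$$\rho(G)\leq\rho(K_{2,\ell+1})=(1+o(1))\frac{\ell}{\log \ell},$$
and $\rho(G)=\rho(K_{2,\ell+1})$ if and only if $K_{2,\ell+1}$ is a block of $G$.
\end{theorem}

The proof loosely resembles that of Perrett~\cite{Perrett}, who builds on~\cite{Jackson,Thomassen,DongKoh}. There, deletion and contraction force a counterexample to have $2$-cuts with very restricted bridges. Invariance under Whitney switches then collapses infinitely many graphs onto a family whose chromatic polynomials can be written down and compared. We also reduce to a $2$-cut and an explicit family, here for complex roots. The family at which we arrive consists of the equations $(1+y)^\mu=y$, where $y=1/(1-z)$. The case $\mu=k$ describes $K_{2,k}$, and other graphs give complex values of $\mu$. The new ingredients are a comparison lemma for these equations (Lemma~\ref{lem:compare}) and an estimate that produces the $2$-cut (Lemma~\ref{lem:estimate}).

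Some restriction on $\ell$ is needed in Theorem~\ref{thm:main}, since $K_4$ and $K_{2,4}$ both have corank $3$, while $\rho(K_4)=2$ and $\rho(K_{2,4})\approx1.96$. The constant $\ell_0$ given by our argument is very large, and we do not prove the following natural strengthening.

\begin{conjecture}
Theorem~\ref{thm:main} holds with $\ell_0=4$.
\end{conjecture}

\section{Preliminaries}

Graphs are simple, while \emph{multigraphs} may have loops and parallel edges. We keep any loops and parallel edges that are created by contracting an edge or by identifying vertices. For two vertices $u,w$ we write $G+uw$ for the result of adding an edge between them, and $G/uw$ for the result of identifying them. Logarithms are natural, and $\log(1+a)$ denotes the principal branch when $|a|<1$.

Throughout, $z\notin\{0,1\}$ and $y=1/(1-z)$, so that $|z-1|=1/|y|$. For a multigraph $G$ put
$$R(G)=R(G,y)=z^{|E(G)|-|V(G)|}(z-1)^{-|E(G)|}P(G,z).$$
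Thus $z$ is a chromatic root of $G$ exactly when $R(G)=0$. Since $z/(z-1)=1-y$, the usual rules for chromatic polynomials take the following form.

\begin{proposition}\label{prop:rules}
Let $G$ be a multigraph and let $e$ be an edge of $G$.
\begin{enumerate}[(a)]
\item If $e$ is a loop, then $R(G)=0$. Otherwise $R(G)=(1-y)R(G-e)+yR(G/e)$.
\item If $e$ is parallel to another edge, then $R(G)=(1-y)R(G-e)$.
\item $R(G)$ is the product of $R(B)$ over the blocks $B$ of $G$, and $R(K_1)=R(K_2)=1$.
\item The cycle of length $j\geq2$ has $R(C_j)=1-y^{j-1}$.
\end{enumerate}
\end{proposition}

The next proposition is the standard rule for parallel composition; see for example~\cite{SokalDense}.

\begin{proposition}[Factoring over a $2$-cut]\label{prop:cut}
Let $G$ be the union of graphs $B_1,\dots,B_r$, any two of which have exactly the vertices $u$ and $w$ in common, and suppose that $uw\notin E(G)$. Then
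\begin{align}
R(G+uw)&=\prod_{i}R(B_i+uw),\label{eq:withedge}\\
(1-y)R(G)&=\prod_iR(B_i+uw)-y\prod_iR(B_i/uw).\label{eq:noedge}
\end{align}
\end{proposition}

\begin{proof}
We have $P(G+uw,z)=(z(z-1))^{1-r}\prod_iP(B_i+uw,z)$, which gives~(\ref{eq:withedge}). Now apply Proposition~\ref{prop:rules}(a) to the edge $uw$ of $G+uw$, and Proposition~\ref{prop:rules}(c) to $G/uw$.
\end{proof}

When $R(B+uw)\neq0$, we define the \emph{weight} of $B$ to be $$f(B)=R(B/uw)/R(B+uw).$$ It does not change when $u$ and $w$ are interchanged in $B$, which is the invariance under Whitney $2$-switches. If all the weights in Proposition~\ref{prop:cut} are defined, then
\begin{equation}\label{eq:root}
R(G)=0\quad\Longleftrightarrow\quad y\prod_if(B_i)=1.
\end{equation}
For $|y|<1$, a path of length $s\geq2$ from $u$ to $w$ has weight $(1-y^{s-1})/(1-y^s)$. In particular a path of length $2$ has weight $1/(1+y)=e^{\omega}$, where
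$$\omega=-\log(1+y).$$

\subsection{The Graphs $K_{2,k}$}

Put $r_k=1/\rho(K_{2,k})$. By~(\ref{eq:root}), every solution of $(1+y)^k=y$ with $|y|<1$ comes from a chromatic root of $K_{2,k}$, and so satisfies $|y|\geq r_k$. To let the exponent vary, write $y=e^{-\xi}$ and define
$$g(\xi)=\frac{\xi}{\omega}=\frac{-\xi}{\log(1+e^{-\xi})}.$$
This function is holomorphic and non-zero for $\re\xi>0$. If $g(\xi)=k$, then $(1+y)^k=y$. We shall work in the half-plane $\mathbb{H}=\{\xi:\re\xi\geq1.3\}$.

\begin{lemma}\label{lem:compare}
Let $\xi\in\mathbb{H}$ and $\mu=g(\xi)$. Let $k\neq\mu$ be a positive integer such that
$$|\arg(k/\mu-1)|\leq\pi/3.$$
Then there is a point $\xi'$ with $g(\xi')=k$ and $\re\xi'>\re\xi$. In particular $r_k<|e^{-\xi}|$. If moreover $\mu$ is real, then $\re\xi'\geq\re\xi+\frac12\log(k/\mu)$.
\end{lemma}

\begin{proof}
We first bound the logarithmic derivative of $g$ on $\mathbb{H}$. At a point $\zeta\in\mathbb{H}$, with $y=e^{-\zeta}$, it equals
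$$\frac{g'(\zeta)}{g(\zeta)}=\frac1\zeta+\frac{y}{(1+y)\log(1+y)}=\frac1\zeta+\int_0^1(1+y)^{-\theta}\,d\theta.$$
Since $\re\zeta\geq 1.3$, the number $1/\zeta$ lies in the closed disc with centre $5/13$ and radius $5/13$. Put $a=e^{-1.3}$. The binomial series gives $|(1+y)^{-\theta}-1|\leq(1-a)^{-\theta}-1$, so the integral differs from $1$ by at most
$$\frac{a}{(1-a)|\log(1-a)|}-1<0.178.$$
Therefore $g'/g$ lies in the disc with centre $18/13$ and radius $0.563$. It follows that, on $\mathbb{H}$,
\begin{equation}\label{eq:sector}
|g/g'|<2,\qquad|\arg(g/g')|<\pi/6,\qquad\re(g/g')>1/2.
\end{equation}

Now let $\nu(\tau)=\mu+\tau(k-\mu)$ for $\tau\in[0,1]$. By hypothesis, the number
$$\frac{\nu(\tau)}{\nu'(\tau)}=\frac{1}{k/\mu-1}+\tau$$
is non-zero and has argument in $[-\pi/3,\pi/3]$. Consider the initial value problem
$$\frac{d\zeta}{d\tau}=\frac{\nu'(\tau)}{\nu(\tau)}\cdot\frac{g(\zeta)}{g'(\zeta)},\qquad\zeta(0)=\xi.$$
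By~(\ref{eq:sector}), the right-hand side is bounded and has positive real part while $\zeta\in\mathbb{H}$. Hence the solution exists on all of $[0,1]$, and its real part is strictly increasing. The functions $g(\zeta(\tau))$ and $\nu(\tau)$ have the same logarithmic derivative and agree at $\tau=0$, so they are equal. Thus $\xi'=\zeta(1)$ has the required properties.

If $\mu$ is real, then $0<\mu<k$ and $\nu'/\nu>0$. The last inequality in~(\ref{eq:sector}) then gives $\re(\xi'-\xi)\geq\frac12\int_0^1(\nu'/\nu)\,d\tau=\frac12\log(k/\mu)$.
\end{proof}

\begin{lemma}\label{lem:rk}
If $k\geq9$, then $r_k\leq e^{-1.3}(9/k)^{1/2}$.
\end{lemma}

\begin{proof}
At $\xi=1.3-2.22i$ we have, to four decimal places, $y=-0.1648+0.2171i$ and $\log(1+y)=-0.1474+0.2543i$. To two decimal places this gives $\mu=g(\xi)=8.75+0.04i$, and so $|\arg(9/\mu-1)|<0.2$. By Lemma~\ref{lem:compare} there is a point $\xi_9\in\mathbb{H}$ with $g(\xi_9)=9$. This proves the case $k=9$. For $k>9$, apply the last assertion of Lemma~\ref{lem:compare} to $\xi_9$.
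\end{proof}

\section{Generalised Theta Graphs}

For a theta graph, equation~(\ref{eq:root}) is explicit; in this case it is the starting point of~\cite{BHSW}. The method of that paper bounds the absolute values of its factors and ignores their arguments. We retain the arguments by absorbing all the long paths into the exponent $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
By Theorem~\ref{thm:BHSW} we may assume that $k\geq9$. Let $G=\Theta_{s_1,\dots,s_k}$, where not every $s_i$ is $2$, and suppose for a contradiction that $\rho(G)\geq\rho(K_{2,k})$. Then $R(G,y)=0$ for some $y$ with $0<t=|y|\leq r_k$. By Lemma~\ref{lem:rk},
\begin{equation}\label{eq:tsmall}
t\leq e^{-1.3}\qquad\text{and}\qquad\frac{kt^2}{1-t}\leq\frac{9e^{-2.6}}{1-e^{-1.3}}<0.92.
\end{equation}
If some $s_i$ is $1$, then~(\ref{eq:withedge}) and Proposition~\ref{prop:rules} express $R(G)$ as a product of factors of the form $1-y^s$, and these are non-zero. So all the lengths are at least $2$.

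A path of length $s\geq3$ has weight $e^{\lambda_s}$, where $\lambda_s=\log(1-y^{s-1})-\log(1-y^s)$ and
$$|\lambda_s|\leq\frac{t^2}{1-t^2}+\frac{t^3}{1-t^3}\leq\frac{t^2}{1-t}.$$
Suppose that exactly $j\geq1$ of the paths have length at least $3$, and let $\lambda$ be the average of $\lambda_{s_i}$ over these paths. Put
$$\xi=(k-j)\omega+j\lambda.$$
Equation~(\ref{eq:root}) says that $e^{-\xi}=y$. Hence $\xi\in\mathbb{H}$ and $\mu=g(\xi)=\xi/\omega$. By~(\ref{eq:tsmall}),
$$|k\lambda/\xi|<0.92/1.3<\sin(\pi/3).$$
In particular $\xi-k\lambda=(k-j)(\omega-\lambda)$ is non-zero, so $j<k$. We now obtain
$$\frac k\mu-1=\frac{k\omega-\xi}{\xi}=\frac{j(\omega-\lambda)}{\xi}=\frac{j}{k-j}\left(1-\frac{k\lambda}{\xi}\right).$$
The right-hand side is non-zero and its argument lies in $(-\pi/3,\pi/3)$. Lemma~\ref{lem:compare} gives $r_k<t$, a contradiction.
\end{proof}

\section{Main Result}

In this section $\ell$ is sufficiently large, and all constants implied by the $O$-notation are absolute. We put $k=\ell+1$ and fix a complex number $y\neq0$ such that $t=|y|$ satisfies
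\begin{equation}\label{eq:range}
t\leq\frac{1.01\log\ell}{k},\qquad\text{or equivalently}\qquad e^{kt}\leq\ell^{1.01}.
\end{equation}
By the first assertion of Theorem~\ref{thm:BHSW}, this holds whenever $t\leq r_k$.

The \emph{codegree} of a graph is the largest number of common neighbours of two distinct vertices, and is $0$ for $K_1$. Since $K_{2,q}$ has corank $q-1$, a connected graph of corank $c$ has codegree at most $c+1$. The following lemma shows that $R(G)$ is close to $1$ unless the codegree is large.

\begin{lemma}\label{lem:estimate}
If $G$ is a connected graph with corank $c\leq\ell$ and codegree $q$, then
$$|R(G)-1|\leq c\left(\ell^{-1.3}+\ell^{-1.9}e^{qt}\right).$$
\end{lemma}

\begin{proof}
Let $G$ be a counterexample with as few vertices as possible. Then $G\neq K_1$.

\textbf{Claim 1: Let $H$ be a connected loopless multigraph of corank at most $\ell$ with fewer vertices than $G$. If $H$ has $p$ more edges than its underlying simple graph, then $|R(H)|\leq2e^{pt}+\ell^{0.11}$.}

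The underlying simple graph $H'$ has corank at most $\ell-p$, and hence codegree at most $k-p$. By the choice of $G$,
$$|R(H')|\leq1+\ell^{-0.3}+\ell^{-0.9}e^{(k-p)t}.$$
Proposition~\ref{prop:rules}(b) gives $|R(H)|\leq e^{pt}|R(H')|$, and the claim follows from~(\ref{eq:range}).

\medskip
Let $B$ be an endblock of $G$, or $G$ itself if $G$ has only one block, and put $b=|V(B)|$. Among the vertices of $B$ that are not cut-vertices of $G$, choose a vertex $v$ whose degree $d$ is least. Then $G-v$ is connected, its corank is $c-(d-1)$, and its codegree is at most $q$. Since $G-v$ satisfies the lemma, the next claim will give a contradiction.

\textbf{Claim 2: $|R(G)-R(G-v)|\leq(d-1)\left(\ell^{-1.3}+\ell^{-1.9}e^{qt}\right)$.}

If $d=1$, then both sides are zero, so assume that $d\geq2$. Every vertex of $B$ has degree at least $2$ in $B$, and all but at most one have degree at least $d$. Thus
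\begin{equation}\label{eq:block}
(b-1)(d-2)\leq2|E(B)|-2b<2\ell.
\end{equation}
As $d\leq b-1$, it follows that $d\leq2\sqrt\ell$. In particular $(1+t)^d\leq2$.

For $S\subseteq N(v)$, let $G_S$ be obtained from $G-v$ by identifying all the vertices of $S$. Thus $G_S=G-v$ when $|S|\leq1$. Applying Proposition~\ref{prop:rules}(a) to each edge at $v$ in turn, we find that
$$R(G)=\sum_{S\subseteq N(v)}y^{|S|}(1-y)^{d-|S|}R(G_S).$$
The coefficients in this sum add up to $1$. Each $G_S$ is connected, has fewer vertices than $G$, and has corank at most $c$. If $G_S$ has a loop, then $R(G_S)=0$ and we put $p_S=0$. Otherwise let $p_S$ be the number of edges that must be deleted to make $G_S$ simple. By Claim~1,
\begin{align}
|R(G)-R(G-v)|&\leq2\sum_{|S|\geq2}t^{|S|}\bigl(|R(G_S)|+|R(G-v)|\bigr)\notag\\
&\leq8\ell^{0.11}\sum_{|S|\geq2}t^{|S|}+4\sum_{|S|\geq2}t^{|S|}e^{p_St}.\label{eq:twosums}
\end{align}
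If $0\leq da\leq1$, then $\sum_{|S|\geq2}a^{|S|}\leq e^{da}-1-da\leq d^2a^2$. So the first term in~(\ref{eq:twosums}) is at most $8\ell^{0.11}d^2t^2$. For the second term we distinguish two cases.

\textbf{Case 1: $d\geq30$.}\\
By~(\ref{eq:block}) we have $b\leq\ell/14+1$, and so $e^{bt}\leq\ell^{0.08}$. A vertex with two neighbours in $S$ lies in the block $B$, whence $p_S\leq b|S|$. Taking $a=t\ell^{0.08}$ above, we see that the second term is at most $4\ell^{0.16}d^2t^2$.

\textbf{Case 2: $d<30$.}\\
Now there are only $O(1)$ sets $S$. If $|S|=2$, then $p_S\leq q$, and these sets contribute $O(t^2e^{qt})$. If $|S|\geq3$, we use the fact that $p_S$ is at most the corank of $G_S$, and hence at most $\ell$. These sets contribute $O(t^3\ell^{1.01})$.

\medskip
Since $d^2\leq4\sqrt\ell\,(d-1)$ and $t=O(\ell^{-1}\log\ell)$, in both cases the right-hand side of~(\ref{eq:twosums}) is at most
$$(d-1)\cdot O\!\left(\ell^{-1.34}\log^2\ell\right)+O\!\left(\ell^{-2}\log^2\ell\right)e^{qt}.$$
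For large $\ell$ this proves Claim~2, and with it the lemma.
\end{proof}

We use Lemma~\ref{lem:estimate} twice: first to find the $2$-cut, and then to estimate the weights of its bridges.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $K_{2,k}$ is a block of $G$, then all other blocks are single edges, and so $\rho(G)=\rho(K_{2,k})$. Suppose, on the other hand, that $\rho(G)\geq\rho(K_{2,k})$. Then $R(G,y)=0$ for some $y$ with $0<t=|y|\leq r_k$, and this $y$ satisfies~(\ref{eq:range}). By Proposition~\ref{prop:rules}(c), $R$ vanishes at $y$ on some $2$-connected block of $G$. It is enough to show that this block is $K_{2,k}$, so we may assume that $G$ is $2$-connected. Let $q$ be the codegree of $G$.

\textbf{Claim 1: $q\geq0.88k$ and $t\geq1/\ell$.}

Lemma~\ref{lem:estimate} gives $1\leq\ell^{-0.3}+\ell^{-0.9}e^{qt}$, and therefore $qt\geq0.89\log\ell$. The first inequality now follows from~(\ref{eq:range}), and the second from $q\leq k$.

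\medskip
Choose vertices $u$ and $w$ with $q$ common neighbours, and let $C_1,\dots,C_r$ be the components of $G-\{u,w\}$. Let the \emph{bridge} $B_i$ be the subgraph induced by $V(C_i)\cup\{u,w\}$, with the edge $uw$ removed if it is present. Let $p_i$ be the number of common neighbours of $u$ and $w$ in $C_i$, and put $c_i=|E(B_i)|-|V(C_i)|$. Then $c_i$ is the corank of $B_i+uw$, and also of $B_i/uw$. Counting edges and vertices, we have
\begin{equation}\label{eq:sums}
\sum_ip_i=q,\qquad\sum_ic_i\leq|E(G)|-|V(G)|+2\leq k.
\end{equation}
A bridge that is a path of length $2$ has $p_i=c_i=1$. Let $I$ be the set of indices of all the other bridges, and put $\sigma=\sum_{i\in I}c_i$.

\textbf{Claim 2: $\sigma\leq3(k-q)\leq0.36k$.}

Let $i\in I$. Since $C_i$ is connected, $B_i$ has at least $|V(C_i)|-1+2p_i$ edges, and so $c_i\geq2p_i-1$. Since $G$ is $2$-connected, both $u$ and $w$ have a neighbour in $C_i$, and so $c_i\geq1$.

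Suppose that $c_i=p_i=1$. Then the common neighbour is the only vertex of $C_i$ adjacent to $u$ or $w$. It is not a cut-vertex of $G$, so $B_i$ is a path of length $2$, contrary to $i\in I$. Hence either $c_i=1$ and $p_i=0$, or $c_i\geq2$ and $p_i\leq\lfloor(c_i+1)/2\rfloor$. In each case $p_i\leq2c_i/3$. By~(\ref{eq:sums}),
$$\frac\sigma3\leq\sum_i(c_i-p_i)\leq k-q,$$
and $k-q\leq0.12k$ by Claim~1.

\textbf{Claim 3: For each $i\in I$ we have $R(B_i+uw)\neq0$ and $f(B_i)=e^{(p_i+\eta_i)\omega}$, where $|\eta_i|\leq c_i/100$.}

The multigraph $B_i/uw$ is loopless, and it has $p_i$ more edges than its underlying simple graph $B_i'$. Let $H$ be either $B_i+uw$ or $B_i'$. By Claim~2, $H$ has corank at most $c_i\leq0.36k$ and codegree at most $0.36k+1$. By~(\ref{eq:range}) and Lemma~\ref{lem:estimate},
$$|R(H)-1|\leq c_i\left(\ell^{-1.3}+\ell^{-1.9}\ell^{0.37}\right)\leq2c_i\ell^{-1.3}<1/2.$$
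Thus $R(H)\neq0$ and $|\log R(H)|\leq4c_i\ell^{-1.3}$. Proposition~\ref{prop:rules}(b) gives
$$f(B_i)=(1-y)^{p_i}\,\frac{R(B_i')}{R(B_i+uw)},$$
and $1-y=e^{\omega}(1-y^2)$. So we may define $\eta_i$ by
$$\eta_i\omega=p_i\log(1-y^2)+\log R(B_i')-\log R(B_i+uw).$$
The right-hand side has absolute value at most $2c_it^2+8c_i\ell^{-1.3}$. As $|\omega|\geq t/2$ and $t\geq1/\ell$, it follows that $|\eta_i|\leq c_i(4t+16\ell^{-0.3})\leq c_i/100$.

\textbf{Claim 4: $uw\notin E(G)$.}

If $i\notin I$, then $R(B_i+uw)=1-y^2\neq0$. Together with Claim~3, this shows that $R(B_i+uw)\neq0$ for every $i$. If $uw$ were an edge of $G$, then~(\ref{eq:withedge}) would give $R(G)\neq0$.

\textbf{Claim 5: $q=k$.}

Put $\eta=\sum_{i\in I}\eta_i$ and $\mu=q+\eta$. Each bridge with $i\notin I$ has weight $e^\omega$. By Claim~3 and~(\ref{eq:sums}), the product of all the weights is therefore $e^{\mu\omega}$. Claim~4 allows us to apply~(\ref{eq:root}), which shows that $\xi=\mu\omega$ satisfies $e^{-\xi}=y$. Hence $\xi\in\mathbb{H}$ and $g(\xi)=\mu$.

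Suppose that $q<k$. By Claims~1, 2 and~3,
$$|\eta|\leq\frac{\sigma}{100}\leq0.03(k-q)\leq0.03q.$$
So the numbers $k-\mu=(k-q)-\eta$ and $\mu=q+\eta$ are non-zero, and each has argument at most $\arcsin0.03$ in absolute value. It follows that $|\arg(k/\mu-1)|<\pi/3$. Lemma~\ref{lem:compare} now gives $r_k<t$, contrary to the choice of $y$.

\medskip
By Claims~2 and~5 we have $\sigma=0$, so $I$ is empty. Thus $G$ consists of $k$ paths of length $2$ between the non-adjacent vertices $u$ and $w$. That is, $G=K_{2,k}$. The asymptotic value of $\rho(K_{2,k})$ is given by Theorem~\ref{thm:BHSW}.
\end{proof}

\end{document}
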